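# Anomalous dimensions of multi-trace dilaton-axion operators at order $N^{-4}$

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading-twist composites of $n$ dilaton-axion fields $\mathcal O_\tau=\tilde\Phi+i\tilde C$ in strongly coupled SYM$_4$ are studied. Their dilatation operator is derived through order $N^{-4}$ for all $n$ and all tensor ranks $l$. The new ingredient is the connected three-body interaction of type IIB supergravity. For every $n$ and every $l\in\{0,2,3,\dots,n\}$, the conformal field of largest dimension is identified and its anomalous dimension is given in closed form through this order. The three-body term for $l=0$ is confirmed by an independent calculation of the mass of a dilaton-axion star.

## 1 Introduction

The AdS/CFT correspondence [1] describes the light operators of strongly coupled SYM$_4$ as states of several supergravity particles. Their anomalous dimensions are binding energies, which can be expanded in $a=1/(N^2-1)$. We consider the conformal fields of rank $l$ made of $n$ factors $\mathcal O_\tau$ and $l$ derivatives. Their dimensions are

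$$\Delta=4n+l+a\,\eta_1+a^2\eta_2+\dots\tag{1.1}$$

For $n=2$ and even rank $j$, Hoffmann, Mesref and Rühl [2] found $\eta_1=\gamma_j$, extending the case $j=0$ of [3]:

$$\gamma_j=-\frac{96}{(j+1)(j+6)}.\tag{1.2}$$

The whole double-trace spectrum is now known at order $a$ [4]. The tower (1.2) consists of supersymmetry descendants of the twist-four singlets, whose dimensions are known at one loop [5] and, for $j\ge6$, at two loops [6]. We shall use the one-loop value $\eta_2=\gamma_j^{(2)}$:

$$\gamma^{(2)}_j=\frac{2688(j-7)(j+14)}{(j-1)(j+1)^2(j+6)^2(j+8)}-\frac{4608(2j+7)}{(j+1)^3(j+6)^3}-\frac{2160}{7}\delta_{j,0}.\tag{1.3}$$

In particular $\gamma_0^{(2)}=9592/21$ and $\gamma_2^{(2)}=-41$.

Less is known for $n\ge3$. Some triple-trace data have been extracted from four-point functions [7]. The work closest to ours is that of Fardelli, Fitzpatrick, Li, Mei and Novikova [8]. They construct the Hamiltonian of the dilaton-axion fields at order $a$, where only two-body forces act, and obtain triple-trace spectra from it. At order $a^2$ a three-body force enters, which belongs to the connected six-point function. To our knowledge it has not been calculated before.

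We derive this force for all spins, eq. (5.4). For any $n$ and $l$, the leading-twist spectrum through order $a^2$ then follows from a finite matrix.

For $l\in\{0,2,3,\dots,n\}$ we find the largest eigenvalue explicitly:

$$\eta_1(n,l)=-8n(n-1)+\tfrac23\,l(l+4n-1),\tag{1.4}$$

$$\begin{aligned}\eta_2(n,l)={}&\frac{9592}{21}\binom n2-\frac{10453}{378}\,l(l+4n-1)-\frac{29216}{63}\binom n3\\&+\frac{l(n-l)}2\big[(l-1)b_{11}-(n-l+1)b_2\big]-l(l-2)(n-l+1)\,b_{21}\\&+\binom l3\Big[b_{111}+\frac{45}{8}\,b_3\,\frac{3F_{l-2}-2F_{l-3}}{F_l}\Big].\end{aligned}\tag{1.5}$$

Here $F_k={}_2F_1(-k,4n+l-1;-n;-\frac14)$ is a sum of $k+1$ terms, and

$$b_{11}=\tfrac{101828}{567},\quad b_2=-\tfrac{403952}{2835},\quad b_{111}=\tfrac{745843}{2079},\quad b_{21}=-\tfrac{213505}{6237},\quad b_3=-\tfrac{545836}{31185}.\tag{1.6}$$

For $l=0,2,3$ there is only one conformal field at each $n$. The first three triple-trace fields have

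$$\Delta=12-48a+\tfrac{57112}{63}a^2,\qquad 14-\tfrac{92}{3}a+\tfrac{264107}{405}a^2,\qquad 15-20a+\tfrac{533723}{3465}a^2.\tag{1.7}$$

We assume the AdS/CFT correspondence and work in the supergravity limit. As in [6], this means that terms depending on the 't Hooft coupling are omitted. The only loop result used is (1.3).

The Hamiltonian treatment of multi-twist operators follows [9]. Three-body terms for scalar theories without gravity were obtained in [10]. The eigenstates in (1.4) are the $SL(2)$ analogues of known states of rotating Bose gases [11]. Masses of classical solutions were related to multi-particle dimensions in AdS$_3$ in [12].

In Section 2 we describe the sector and diagonalize the two-body terms. In Section 3 we solve the linearized Einstein equations for an arbitrary leading-twist source. Section 4 gives the quartic and sextic vertices, and Section 5 turns them into the dilatation operator. Eq. (1.5) is derived in Section 6. All calculations are analytic. The integrals are evaluated in Appendices A and B, and Appendix C contains the independent check.

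## 2 The leading-twist sector and its two-body terms

Tree-level supergravity conserves the charge $U(1)_Y$ [13], which we normalize by $Y(\mathcal O_\tau)=1$. The one-particle conformal fields [14] are $Q^k\bar Q^{\bar k}\mathcal O_p$ with $p\ge2$ and $k,\bar k\le4$. They have $\Delta=p+\frac12(k+\bar k)$, $4Y=k-\bar k$, and spins $J\le\frac12(4-k)$, $\bar J\le\frac12\bar k$. Hence

$$\Delta-\tfrac12J_3-\tfrac32\bar J_3-4Y\ \ge\ (p-2)+\tfrac14(4-k)+\tfrac34\bar k.\tag{2.1}$$

Every derivative except $\partial_+$ increases the left side. This additive charge therefore vanishes exactly on the products $\prod_i\partial_+^{m_i}\mathcal O_\tau$, so these mix only among themselves.

We represent such a product by the symmetrized monomial $\prod_ix_i^{m_i}$. It will be useful to give each factor a general weight $\Omega_i$, with physical value 4. The collinear generators and the norm are

$$L_{-1}=\sum_ix_i,\qquad L_1=\sum_i(x_i\partial_i^2+\Omega_i\partial_i),\qquad\|x^m\|^2=m!\,(\Omega)_m.\tag{2.2}$$

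For a pair put $s=x_1+x_2$ and $d=x_1-x_2$. The primary of spin $j$ is the homogeneous Jacobi polynomial $\mathsf P_j=d^j+O(s)$, and its descendants are $s^k\mathsf P_j$. We write $\gamma_{ik}$ for the operator with eigenvalue $\gamma_j$ when the pair $(ik)$ has spin $j$, and similarly for other functions of $j$.

A connected $k$-body graph with $g$ loops is of order $a^{k-1+g}$. The anomalous part of the dilatation operator thus has the form

$$H=a\sum_{i<k}\gamma_{ik}+a^2\Big(\sum_{i<k}\gamma^{(2)}_{ik}+H_3\Big)+\dots,\tag{2.3}$$

where the three-body term $H_3$ is determined by classical supergravity. The splitting in the bracket depends on the basis of states. We return to this point in Section 5.

Let $e_k$ be the elementary symmetric polynomials in $x_1,\dots,x_n$. From $L_1e_k=4(n-k+1)e_{k-1}$ it follows that

$$\Psi_{n,l}=\sum_{k=0}^l\frac{(4n+l-1)_k}{4^k(-n)_k}\,\frac{e_1^{\,l-k}\,e_k}{(l-k)!},\qquad l\in\{0,2,3,\dots,n\},\tag{2.4}$$

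is a nonzero primary. Each $e_k$ has degree at most two in any pair of variables, so $\Psi_{n,l}$ contains only the pair spins 0 and 2.

On any primary of rank $l$, the pair Casimirs $C=j(j+7)$ add up to $l(l+4n-1)$. Every function $g_j$ agrees with an affine function of $C$ at $j=0,2$. Therefore

$$\sum_{i<k}g_{ik}\,\Psi_{n,l}=\Big[\binom n2g_0+\frac{g_2-g_0}{18}\,l(l+4n-1)\Big]\Psi_{n,l}.\tag{2.5}$$

This gives (1.4) and the first two terms of (1.5). For even $j$ we also have $\gamma_j=-96/(C+6)\le-16+\frac23C$, with equality only at $j=0,2$. Hence (1.4) is the largest eigenvalue.

This eigenvalue is simple. Suppose that $\sum\psi(m)\prod x_i^{m_i}/m_i!$ has degree $l$ and contains only the pair spins 0 and 2. At fixed $m_1+m_2$ and fixed remaining entries, $\psi$ is then affine in $m_1m_2$. So $\psi$ is determined by its $l$ values at $m=(l-k,1^k,0,\dots)$, $0\le k<l$. The multiplets of $\Psi_{n,0},\Psi_{n,2},\dots,\Psi_{n,l}$ already supply $l$ such states, which leaves no room for another primary.

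## 3 Stationary dilaton-axion fields and their metric

Type IIB supergravity on $S^5$ has the consistent truncation

$$S=\frac1{16\pi G}\int d^5x\sqrt{-g}\,\Big[R+12-\frac{2\,|\partial w|^2}{(1-|w|^2)^2}\Big],\qquad G=\frac{\pi a}2,\tag{3.1}$$

where $w$ is the disc coordinate of the dilaton-axion. It contains all the tree graphs we need.

As in [15], we write AdS$_5$ as a timelike fibration over the unit ball in $\mathbf C^2$:

$$ds^2=-(dt-\mathrm{Im}\,\partial K_0)^2+\partial_\alpha\partial_{\bar\beta}K_0\,dz^\alpha d\bar z^\beta,\qquad K_0=-\log y,\quad y=1-|z|^2.\tag{3.2}$$

The vector $\partial_t$ commutes with $SU(1,2)$ and measures the twist in our sector. The fields

$$w_0=e^{-i\Omega t}y^{\Omega/2}f(z),\qquad f\ \text{holomorphic},\tag{3.3}$$

carry the representation of weight $\Omega$, with $x^m$ corresponding to $f=(\Omega)_mz_1^m$. They solve the free wave equation at $\Omega=4$. We put $\rho=|w_0|^2$ and $\delta=\Omega-4$, and count $\delta$ as $O(f^2)$.

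On the ball we use

$$\Box=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta},\qquad[g,h]=\tfrac12\big(\Box g\,\Box h-\mathrm{tr}(\partial\bar\partial g\;\partial\bar\partial h)\big),\qquad\int=\int\frac{d^4z}{\pi^2y^3}.$$

The basic integral is $\int y^s|z_1|^{2k}=k!/(s-2)_{k+2}$.

For the perturbed metric we take

$$ds^2=-e^{2\sigma}(dt-\mathrm{Im}\,\partial U)^2+e^{\psi-\sigma}\,\partial_\alpha\partial_{\bar\beta}K\,dz^\alpha d\bar z^\beta,\qquad K=K_0+\kappa,\quad U=K_0+u.\tag{3.4}$$

We abbreviate

$$v=u-\kappa,\quad P=\Box\kappa,\quad V=\Box v,\quad\tilde V=V+2[\kappa,v],\quad\mu=1+P+[\kappa,\kappa].$$

The Kaluza-Klein formula for the curvature gives $S=\frac1{8a}\int dt\int(\mathcal L_g+\mathcal L_w)$, with

$$\begin{aligned}\mathcal L_g={}&\mu e^\psi\big(R_K+6|\partial\psi|_K^2-6|\partial\sigma|_K^2\big)+12\mu e^{2\psi-\sigma}\\&+e^{3\sigma}\big(4+4\Box u+4[u,u]-8[v,v]+2\tilde V^2/\mu\big),\\\mathcal L_w={}&\frac{\mu}{(1-|w|^2)^2}\Big(2\Omega^2e^{2\psi-3\sigma}|w|^2-4e^\psi\big(|Dw|_K^2+|\bar Dw|_K^2\big)\Big).\end{aligned}\tag{3.5}$$

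Here $D$ and $\bar D$ are the horizontal derivatives, and

$$\mu\,\Box_Kg=\Box g+2[\kappa,g],\qquad\mu R_K=-24-12P-4\mu\,\Box_K\log\mu.$$

If $\bar Dw=0$, then $\mu|Dw|_K^2=\mu\Box_K|w|^2+\Omega(2\mu+\tilde V)|w|^2$. The terms of order $f^4$ that contain the metric are therefore

$$\begin{aligned}&6\sigma\Box\sigma+24\sigma^2+12\sigma V+2V^2-16\rho(V+6\sigma)\\&\quad+\psi\,(12P-4\Box P-24\sigma+32\rho-4\Box\rho)+12\psi^2-6\psi\Box\psi.\end{aligned}\tag{3.6}$$

They are stationary if

$$\psi=0,\qquad V=4\rho-3\sigma,\qquad(\Box+1)\sigma=4\rho,\qquad(\Box-3)(P+\rho)=5\rho-6\sigma.\tag{3.7}$$

Define regular functions $A_p=O(y^p)$ by

$$A_4=\rho/9,\qquad\big(\Box-p(p-2)\big)A_p=-p^2A_{p+1},\qquad p=3,2,1.\tag{3.8}$$

Then (3.7) is solved by

$$\begin{gathered}\sigma=-4(A_1+A_2+A_3),\qquad\kappa=6A_1+2A_2+A_3,\\v=-12A_1-6A_2-4A_3,\qquad P+\rho=-6A_1-6A_2-5A_3.\end{gathered}\tag{3.9}$$

At $\Omega=4$ the $A_p$ are elementary, by the truncation mechanism of [16]. The function $\xi=y/((1-bz_1)(1-b'\bar z_1))$ satisfies $\Box\xi^p=p(p-2)\xi^p-p^2(1-bb')\xi^{p+1}$, so

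$$A_4=\xi^4\quad\Longrightarrow\quad A_p=(1-bb')^{p-4}\,\xi^p.\tag{3.10}$$

Expanding in $b$ and $b'$ gives $A_p$ for every polynomial $f(z_1)$.

We must still show that (3.9) solves all the linearized Einstein equations, and not only those obtained by varying within (3.4). Their residual $E_{\mu\nu}$ is a conserved, $SU(1,2)$-covariant, linear differential expression in $A_1$. It is also covariant under $(t,z)\to(-t,\bar z)$. Its components therefore have the form

$$E_{00}=\varphi_1,\quad E_{0\alpha}=i\partial_\alpha\varphi_2,\quad E_{\alpha\bar\beta}=\varphi_3g_{\alpha\bar\beta}+\partial_\alpha\partial_{\bar\beta}\varphi_4,\quad E_{\alpha\beta}=\nabla_\alpha\nabla_\beta\varphi_5,$$

where each $\varphi_i$ is a real polynomial in $\Box$ applied to $A_1$. Each of these four blocks is a variation within (3.4) plus a gauge transformation. For compactly supported $A_1$ each block is thus orthogonal to $E$, and hence to itself. The differential expression vanishes identically.

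Finally, a change of the boundary metric would be proportional to the $O(y)$ term of $2u-3\sigma=4A_2+6A_3$. This term is absent, so the solution is normalizable.

## 4 The quartic and sextic vertices

Since (3.9) is a stationary point, corrections of order $f^4$ to the metric change the action only at order $f^8$. The action through order $f^6$ follows by substituting (3.9).

For $\psi=0$, one partial integration gives

$$\mathcal L_w=\mu\,\frac{2\Omega^2e^{-3\sigma}|w|^2-8|\bar Dw|_K^2}{(1-|w|^2)^2}-4\Omega\,(2\mu+\tilde V)\frac{|w|^2}{1-|w|^2}.\tag{4.1}$$

We write $w=e^{-\Omega u/2}(w_0+\zeta)$. The first term is annihilated by $\bar D$, and $\zeta=O(f^3)$ is orthogonal to all fields (3.3).

At order $f^4$, (3.6) contributes one half of its source term, namely $-32\rho^2-24\rho\sigma$. The curvature of the target space adds $32\rho^2$, which leaves $-24\rho\sigma$.

All terms of order $f^6$ are $O(y^3)$. They converge and can be integrated by parts. From $\mathcal L_g$ we get

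$$12\sigma\big([\kappa,\sigma]-[\kappa,\kappa]+[u,u]-2[v,v]\big)+8V[\kappa,v]+16\sigma^3+(24P+18V)\sigma^2+2V^2(3\sigma-P).$$

From (4.1) we get

$$\begin{aligned}&32P\rho(\rho-3\sigma)+144\sigma^2\rho-192\sigma\rho^2+64\rho^3-32\rho[\kappa,v]-16V\rho^2+192u\sigma\rho\\&\quad+\delta\rho\,(8P-4V-48\sigma+24\rho-32u)+2\delta^2\rho-8|\bar D\zeta|^2-96\,\mathrm{Re}(\bar\zeta\sigma w_0).\end{aligned}$$

Let $\mathcal R$ be the inverse of $\bar D^\dagger\bar D$ on the complement of the fields (3.3), extended by zero on those fields. Then $\zeta=-6\mathcal R\sigma w_0$. Using $V=4\rho-3\sigma$, we obtain

$$S=\frac1a\int dt\,\Big\{\int\Big[\frac{\Omega\delta}4\rho-3\rho\sigma+\delta\rho\,(36A_1+28A_2+25A_3)\Big]+\frac18\mathcal W[f]\Big\},\tag{4.2}$$

where

$$\begin{aligned}\mathcal W[f]=\int\Big\{&12\sigma\big([\kappa,\sigma]-[v,v]\big)+\sigma^2(6P+16\sigma+72\rho)\\&-48\rho\sigma(P+\rho-4u)+288\,\sigma\bar w_0\,\mathcal R\,\sigma w_0\Big\}.\end{aligned}\tag{4.3}$$

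The functional $\mathcal W$ is evaluated at $\Omega=4$. It defines an $SL(2)$-invariant operator $W$ on symmetric three-particle states by

$$\mathcal W[3c]=\langle ccc|W|ccc\rangle.\tag{4.4}$$

Appendix B reduces its matrix elements to finite sums.

The kinetic term becomes canonical for $f=[4a(\Omega-1)(\Omega-2)/\Omega]^{1/2}c$. Then

$$S=\int dt\,\Big\{\delta\langle c|c\rangle-\frac a2\langle cc|\Gamma|cc\rangle+\frac{a^2}{27}\langle ccc|W|ccc\rangle\Big\}.\tag{4.5}$$

By Appendix A, the eigenvalues of $\Gamma$ to first order in $\delta$ are

$$\Gamma_j=-\frac{384(\Omega-2)^2}{\Omega^2(j+1)(j+2\Omega-2)}-\delta\Big[\frac{288}{(j+3)_2}+\frac{1344}{(j+2)_4}+\frac{4800}{(j+1)_6}\Big].\tag{4.6}$$

At $\Omega=4$ this reproduces (1.2) for all $j$. Writing $\Gamma_j=\gamma_j+\delta\gamma_j'$, we have

$$\gamma_j'=\frac{j+2}{2(j+6)}\gamma_j-\frac{288}{(j+3)_2}-\frac{1344}{(j+2)_4}-\frac{4800}{(j+1)_6}.\tag{4.7}$$

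In particular $\gamma_0'=-668/15$ and $\gamma_2'=-1306/105$.

## 5 The three-body part of the dilatation operator

A general state is a superposition of fields (3.3) with frequencies near 4. Eliminating the metric and $\zeta$ covariantly gives an $SL(2)$-invariant action for such superpositions. Its vertices are regular near $\Omega=4$, because gravitons have twist at least two and $\bar D^\dagger\bar D$ has a gap. We need the sextic vertex only at $\Omega=4$, but the quartic vertex to first order in all four frequencies.

Symmetry fixes this dependence. For $\Omega_1+\Omega_2=\Omega_3+\Omega_4$, an invariant vertex acts as

$$s^k\mathsf P_j^{\Omega_1\Omega_2}\ \longmapsto\ g_j(\Omega_1,\dots,\Omega_4)\,s^k\mathsf P_j^{\Omega_3\Omega_4}.$$

Bose symmetry gives $g_j$ the parity $(-1)^j$ under each of the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. For odd $j$ it is therefore of second order in the $\delta_i$. For even $j$ it depends to first order only on $\sum\delta_i$, and (4.6) gives $g_j=\gamma_j+\frac14\gamma_j'\sum\delta_i$.

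Define

$$T_{12}\,s^k\mathsf P_j=s^k\,\frac{\partial}{\partial\Omega_1}\mathsf P_j^{\Omega_1,4}\Big|_{\Omega_1=4}.\tag{5.1}$$

The vertex is then

$$\gamma+\delta_3B_{12}+\delta_4B_{21}+\tilde B_{12}\delta_1+\tilde B_{21}\delta_2,\qquad B=\tfrac14\gamma'+T\gamma,\quad\tilde B=\tfrac14\gamma'-\gamma T.\tag{5.2}$$

We expand $c$ in the basis $x^m$ and $\bar c$ in the dual basis, so that the kinetic term is $\bar c_m(i\partial_t-4)c_m$. The time derivatives in (5.2) are removed by the substitution

$$c_m\to c_m+a\,(B_{12})_{mk,pq}\,\bar c_kc_pc_q,\qquad\bar c_m\to\bar c_m+a\,\bar c_p\bar c_q(\tilde B_{12})_{pq,mk}\,c_k.\tag{5.3}$$

The new variables are canonical. Inserting (5.3) into the quartic term produces the sextic Hamiltonian $\sum(\gamma_{ik}B_{im}+\tilde B_{ik}\gamma_{im})$. Together with (4.5) this gives

$$H_3=\sum_{i,k,m}\Big\{\gamma_{ik}(T_{im}-T_{ik})\gamma_{im}+\frac14\big(\gamma'_{ik}\gamma_{im}+\gamma_{ik}\gamma'_{im}\big)\Big\}-\frac29\sum_{i<k<m}W_{ikm}.\tag{5.4}$$

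The first sum runs over ordered triples of distinct labels.

It remains to show that the two-body term of order $a^2$ is $\gamma^{(2)}_{ik}$ in this same basis. The generator $L_{-1}$ does not depend on $\Omega$ and commutes with $B$ and $\tilde B$, so it keeps its free form. The generator $L_1$ acts on $c$ as $L_1^{(0)}+\delta\,\partial_x$. After (5.3) and use of the equation of motion, it acquires the two-body term

$$a\,\big(\partial_{x_1}+[L_1^{(0)},T_{12}]\big)\gamma_{12}.\tag{5.5}$$

Now differentiate the identity $L_1s^k\mathsf P_j=k(k+2j+\Omega_1+\Omega_2-1)s^{k-1}\mathsf P_j$ with respect to $\Omega_1$. It shows that (5.5) maps $s^k\mathsf P_j$ to $a\gamma_jk\,s^{k-1}\mathsf P_j$. Hence (5.5) commutes with $\gamma_{12}$.

On two-particle states, the relations $[H,L_{\pm1}]=0$ then force the $a^2$ term of $H$ to commute with the free generators. It is thus a function of the pair spin, and its eigenvalues are (1.3). This establishes (2.3) with $H_3$ given by (5.4), for all $n$ and $l$.

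## 6 Anomalous dimensions of the composite fields

The operator $H$ commutes with $L_{-1}=e_1$, so it acts on polynomials modulo multiples of $e_1$. In this quotient $\Psi_{n,l}$ is proportional to $e_l$. The eigenvalue (1.4) is simple, and its left eigenvector is $\langle\Psi_{n,l}|$. The three-body contribution to $\eta_2$ is therefore

$$\langle\Psi_{n,l}|H_3e_l\rangle\big/\langle\Psi_{n,l}|e_l\rangle.\tag{6.1}$$

Since $e_l$ is linear in each variable, we need $H_3$ only on the polynomials $1,e_1,e_2,e_3$ of three variables.

Take $n=3$. The primaries of rank at most three are

$$1,\qquad\pi_2=e_2-\tfrac4{13}e_1^2,\qquad\pi_3=e_3-\tfrac14e_1e_2+\tfrac1{21}e_1^3.\tag{6.2}$$

The $\gamma'$ and $W$ terms of (5.4) are invariant under the free $SL(2)$, so they act as numbers on these three multiplets. By (2.5), the mean number of pairs of spin 2 is $n_2=l(l+11)/18$, and $n_0=3-n_2$. The $\gamma'$ term equals $\frac12\sum_jn_j\gamma_j'(\eta_1(3,l)-\gamma_j)$. With the eigenvalues $W_l$ from Appendix B we find:

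| $l$ | $\gamma'$ term | $W_l$ | $\gamma'$ term $-\frac29W_l$ |
|---|---|---|---|
| 0 | $10688/5$ | $409712/35$ | $-29216/63$ |
| 2 | $2119328/2835$ | $202438/63$ | $13564/405$ |
| 3 | $2624/9$ | $125128/77$ | $-48208/693$ |

Call the first term of (5.4) $\mathcal T$. It annihilates $1$ and $e_1$. At $\Omega_i=4$ we have $\mathsf P_1=d$, $\mathsf P_2=d^2-\frac19s^2$ and $\mathsf P_3=d^3-\frac3{11}ds^2$. From (5.1),

$$T\mathsf P_1=-\tfrac18s,\qquad T\mathsf P_2=-\tfrac15sd+\tfrac1{81}s^2,\qquad T\mathsf P_3=-\tfrac14s\mathsf P_2-\tfrac1{495}s^3+(\text{odd in }d).$$

Only the parts of $(T_{13}-T_{12})\gamma_{13}e_k$ that are even in $d$ survive symmetrization. They are

$$\begin{aligned}k=2:&\quad-\tfrac{379}{1458}s^2+\tfrac{139}{324}sx_3+\tfrac{86}{405}x_3^2-\tfrac{19}{405}\mathsf P_2,\\k=3:&\quad-\tfrac{199}{3645}s^3-\tfrac{17}{729}s^2x_3+\tfrac{221}{810}sx_3^2+\big(\tfrac{173}{1620}s-\tfrac1{162}x_3\big)\mathsf P_2.\end{aligned}$$

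Applying $\gamma_{12}$ and summing over the six permutations gives

$$\mathcal Te_2=\frac{4256e_1^2-13232e_2}{405},\qquad\mathcal Te_3=\frac{800e_1^3-3032e_1e_2+5976e_3}{405}.\tag{6.3}$$

Put $h_0=-29216/63$. Adding the invariant terms by means of (6.2), we obtain

$$\begin{aligned}(H_3-h_0)e_2&=b_{11}e_2+b_2\sum_ix_i^2,\\(H_3-h_0)e_3&=b_{111}e_3+b_{21}\sum_{i\ne k}x_i^2x_k+b_3\sum_ix_i^3,\end{aligned}\tag{6.4}$$

with the constants (1.6).

Now let $n$ be arbitrary. By (2.2) and (2.4),

$$\Big\langle\Psi_{n,l}\Big|\prod_ix_i^{m_i}\Big\rangle=\prod_i(4)_{m_i}\sum_k\frac{(4n+l-1)_k}{4^k(-n)_k}\,e_k(m_1,\dots,m_n).\tag{6.5}$$

For $x_1\cdots x_l$ this equals $4^lF_l$, which is nonzero because it is proportional to $\|\Psi_{n,l}\|^2$. Relative to this value, the monomials $x_1^2x_2\cdots x_{l-1}$ and $x_1^3x_2\cdots x_{l-2}$ give

$$r_2=-\frac{n-l+1}{l-1},\qquad r_3=\frac{15}8\,\frac{3F_{l-2}-2F_{l-3}}{F_l}.\tag{6.6}$$

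The first ratio follows most quickly from $\langle\Psi_{n,l}|e_1x_1\cdots x_{l-1}\rangle=0$.

In $x_1\cdots x_l$ there are $\binom l2(n-l)$ triples of particles with two derivatives and $\binom l3$ triples with three. Hence (6.1) equals

$$\binom n3h_0+\binom l2(n-l)(b_{11}+r_2b_2)+\binom l3(b_{111}+6r_2b_{21}+3r_3b_3).\tag{6.7}$$

Adding (2.5) with $g_j=\gamma_j^{(2)}$ proves (1.5).

## Appendix A. Proof of equation (4.6)

First let $\Omega$ be an integer. Let $\xi_1,\xi_2$ be the function $\xi$ of Section 3 with parameters $b_i,b_i'$. The kernel $(1-b_2b_2')^{p-\Omega}\int\xi_1^\Omega\xi_2^p$ defines an invariant quadratic form on two-particle wave functions $g(z,z')$.

By the basic integral, this form is $1/(\Omega+p-2)_2$ times the squared norm, in the weights $(\Omega+p,\Omega-p)$, of the image of $g$ under

$$(1-b_1z)^{-\Omega}(1-b_2z')^{-\Omega}\longmapsto(1-b_1z)^{-\Omega}(1-b_2z)^{-p}(1-b_2z')^{p-\Omega}.$$

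This map averages $g(z,\beta z+(1-\beta)z')$ with the normalized weight $\beta^{p-1}(1-\beta)^{\Omega-p-1}$. It therefore multiplies the primary $(z-z')^j$ by $(\Omega-p)_j/(\Omega)_j$. Since

$$\|(z-z')^j\|^2=\frac{j!\,(\Omega_1+\Omega_2+j-1)_j}{(\Omega_1)_j(\Omega_2)_j},$$

the eigenvalue of the form is

$$\alpha_p=\frac{(\Omega-p)_j}{(\Omega+p-2)_{j+2}}.\tag{A.1}$$

At $\Omega=4$ this is the eigenvalue of $9\int\rho A_p$, which gives the bracket in (4.6).

Next, with $X=(1-bb')\xi$,

$$(\Box+1)^{-1}X^\Omega=-\frac1{(\Omega-1)^2}\,\frac{X-X^\Omega}{1-X}.\tag{A.2}$$

For integer $\Omega$ the last fraction is $X+\dots+X^{\Omega-1}$. Put $t_p=(\Omega-p)_{j+1}/(\Omega+p-2)_{j+1}$. Then $t_1=1$, $t_\Omega=0$, and $t_p-t_{p+1}=(j+1)(j+2\Omega-2)\alpha_p$. The sum over $p$ telescopes, and $\int\rho\sigma$ has the eigenvalue

$$-\frac4{(\Omega-1)^2(j+1)(j+2\Omega-2)}.\tag{A.3}$$

By (A.2), each matrix element is analytic and polynomially bounded for $\mathrm{Re}\,\Omega\ge3$. Carlson's theorem extends (A.3) to noninteger $\Omega$, which gives the first term of (4.6).

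## Appendix B. The matrix elements of $W$

For $f=f(z_1)$, (3.10) shows that $A_p=\chi^p\phi_p(z_1,\bar z_1)$ with $\chi=y/(1-|z_1|^2)$. The Laplacian $\Box_1=(1-|z_1|^2)^2\partial_1\partial_{\bar1}$ of the disc acts as $\Box_1\phi_p=p(p-1)\phi_p-p^2\phi_{p+1}$.

In this appendix $s=p+q+r$. Integrating over $\chi$, and by parts on the disc, gives

$$\int A_p[A_q,A_r]=\frac{pqr}{2s(s-1)}\int\frac{d^2z_1}{\pi(1-|z_1|^2)^2}\Big\{\frac{2\phi_p\phi_q\phi_r}{s-2}-\Big(\frac{\phi_q\phi_r\Box_1\phi_p}p+\text{cyclic}\Big)\Big\}.$$

In terms of $J_{pqr}=(s-1)(s-2)\int A_pA_qA_r$, this reads

$$\int A_p[A_q,A_r]=\frac{pqr}{2s(s-1)}\Big\{\frac{pJ_{p+1,q,r}+qJ_{p,q+1,r}+rJ_{p,q,r+1}}s-\frac{s-4}{s-2}J_{pqr}\Big\}.\tag{B.1}$$

By (3.9) and (B.1), the terms of (4.3) without $\mathcal R$ add up to $\sum C_{pqr}J_{pqr}$, with the coefficients in the table below.

For the remaining term we strip off the factor $e^{-4it}y^2$. If $h$ is a harmonic polynomial of bidegree $(m,\bar m)$, then

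$$\bar D^\dagger\bar D\,(y^ph)=\big[(p+m+4)(p+\bar m)\,y-p(p+2)\big]y^ph.\tag{B.2}$$

This recursion gives $\mathcal R$ on any polynomial in finitely many steps. For $\bar m=0$ one also uses its $p$-derivative at $p=0$. Eqs. (3.10), (B.1) and (B.2) thus determine every matrix element of $W$.

To extract the eigenvalues, take $f=3(1+\epsilon z_1^L)$ and write

$$\mathcal W=W_0+\nu X_L+O(|\epsilon|^4),\qquad\nu=|\epsilon|^2L!/(4)_L.$$

From (3.10) we have $J_{pqr}=1+\nu J^{(L)}_{pqr}+\dots$, where

$$J^{(L)}_{pqr}=\frac{\big((p)_L+(q)_L+(r)_L\big)^2}{(4)_L(s)_L}+\frac{L!}{(4)_L}\sum_{t=p,q,r}\ \sum_{k=0}^{L-1}\frac{(t)_k^2\,(4-t)_{L-k}}{k!\,(L-k)!\,(s)_k}.\tag{B.3}$$

| $pqr$ | $C_{pqr}$ | $J^{(2)}$ | $J^{(3)}$ |
|---|---|---|---|
| 111 | −128 | 9/4 | 48/25 |
| 112 | −128 | 21/10 | 171/100 |
| 113 | −272/5 | 152/75 | 281/175 |
| 122 | −64 | 143/75 | 253/175 |
| 123 | −1728/25 | 38/21 | 1469/1120 |
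| 222 | −48/5 | 59/35 | 81/70 |
| 133 | −768/35 | 477/280 | 327/280 |
| 223 | −528/35 | 11/7 | 141/140 |
| 233 | −384/49 | 29/20 | 341/400 |
| 333 | −8/7 | 33/25 | 381/550 |
| 114 | 66528/25 | 139/70 | 433/280 |
| 124 | 15552/5 | 123/70 | 26/21 |
| 134 | 103680/49 | 119/72 | 659/600 |
| 224 | 46224/49 | 68/45 | 139/150 |
| 234 | 9288/7 | 313/225 | 641/825 |
| 334 | 480 | 63/50 | 681/1100 |

The contributions of these terms to $W_0$, $X_2$ and $X_3$ are

$$\frac{354848}{35},\qquad\frac{8987264}{525},\qquad\frac{22518402}{1925}.\tag{B.4}$$

For the $\mathcal R$ term put $S_L=\sum_{p=1}^3y^p(p)_L/(4)_L$ and $S=S_0$. Then

$$-\tfrac1{12}\sigma f=S+\epsilon z_1^L(S+S_L)+\bar\epsilon\,\bar z_1^LS_L+\nu G_L+\dots\tag{B.5}$$

Only the spherical average of $G_L$ contributes. From (B.2),

$$\mathcal RS=\tfrac12\log y+\tfrac13y+\tfrac1{12}y^2+\tfrac9{40},$$

which adds $41472\int y^4S\,\mathcal RS=54864/35$ to $W_0$. The other functions, and their contributions to $X_L$, are:

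| | $L=2$ | $L=3$ |
|---|---|---|
| averaged $G_L$ | $\frac{67S-333y^4+192y^5}{60}$ | $\frac{77S-723y^4+852y^5-300y^6}{80}$ |
| contribution | 238752/175 | 255432/275 |
| $z_1^{-L}\mathcal R\,z_1^L(S+S_L)$ | $\frac{\log y}3+\frac{3y}{10}+\frac{y^2}{10}+$ const | $\frac{\log y}4+\frac{7y}{30}+\frac{y^2}{12}+$ const |
| contribution | 160352/175 | 201792/385 |
| $\bar z_1^{-L}\mathcal R\,\bar z_1^LS_L$ | $\frac{3+4y+3y^2}{120}$ | $\frac{1+2y+2y^2}{120}$ |
| contribution | 7008/175 | 15564/1925 |

The constants are fixed by orthogonality to $z_1^L$. The totals are

$$W_0=\frac{409712}{35},\qquad X_2=\frac{408224}{21},\qquad X_3=\frac{1013238}{77}.\tag{B.6}$$

The same calculation at $L=1$ gives $X_1=3W_0$, as $SL(2)$ invariance requires.

By (4.4), $X_L/3$ is the expectation value of $W$ in the state $\sum_ix_i^L$. Decomposing this state by (6.2) gives

$$\tfrac13X_2=\tfrac5{13}W_0+\tfrac8{13}W_2,\qquad\tfrac13X_3=\tfrac{15}{91}W_0+\tfrac9{13}W_2+\tfrac17W_3.\tag{B.7}$$

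Hence $W_2=202438/63$ and $W_3=125128/77$.

## Appendix C. The mass of the dilaton-axion star

We rederive $h_0$ without using Sections 3–5. For large $n$ the state $\mathcal O_\tau^n$ is a spherical boson star of (3.1). Such stars with a flat target space were studied in [17].

Use Schwarzschild coordinates with $g^{rr}=1+r^2-m(r)/r^2$, so that the mass is given by $aE=\frac34m(\infty)$. Put $y=1/(1+r^2)$ and $|w|=\tanh\phi$, and let $q$ be the suitably normalized charge density. The Hamiltonian constraint is linear in $m$ and integrates to

$$\begin{gathered}aE=\frac34\int_0^1\frac{2-y}{y^3}\,(1-e^{-M})\,dy,\qquad an=\int_0^1\frac{1-y}{y^2}\,q\,dy,\\M(y)=\frac43\int_0^y\Big[y(1-y)\phi'^2+\frac{4q^2}{\sinh^22\phi}\Big]dy.\end{gathered}\tag{C.1}$$

The star extremizes $E$ at fixed $n$. Set

$$\alpha^2=6an,\qquad\phi=\alpha y^2(1+\alpha^2g),\qquad q=2\phi^2(1+\alpha^2h).$$

After use of the charge constraint, $aE=\frac23\alpha^2-\frac29\alpha^4+E_3\alpha^6+\dots$, where

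$$\begin{aligned}E_3=\frac{32}{495}+\frac{208}{2673}+\int_0^1dy\,\Big\{&y^3(1-y)^2\Big[g'^2-\frac89(4+7y+6y^2+y^3)g'\Big]\\&+y^2(1-y)\Big[4h^2+\frac{16}9(3-4y^2-4y^3-4y^4)h\Big]\Big\}.\end{aligned}\tag{C.2}$$

Completing the squares gives

$$E_3=\frac{32}{495}+\frac{208}{2673}-\frac{16}{81}\cdot\frac{70207}{27720}=-\frac{1826}{5103}.$$

Therefore

$$E=4n-8an^2-\frac{14608}{189}\,a^2n^3+\dots\tag{C.3}$$

The last coefficient is $h_0/6$, in agreement with (1.5).
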